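# A short proof of the dual cascade flux laws for the stochastic 2D Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bedrossian, Coti Zelati, Punshon-Smith and Weber proved that weak anomalous dissipation implies the five third-order flux laws of two-dimensional turbulence. We give a short, self-contained proof of their theorem, with the same inertial ranges. It uses the divergence theorem, Itô's formula and elementary bounds on the average of a cosine over a disc. It gives explicit error bounds at every scale and needs one derivative less on the forcing.

## 1. The theorem

### 1.1 Setting

Fields are $\lambda$-periodic on $\mathbb R^2$, with $\lambda\ge1$, and have mean zero. The inner product $\langle f,g\rangle$ is the average of $f\cdot g$ over a period cell, and $\hat f(k)$ is the average of $f(x)e^{-ik\cdot x}$. Sums over $k$ run over $\frac{2\pi}{\lambda}\mathbb Z^2\setminus\{0\}$, so $\|f\|^2=\langle f,f\rangle=\sum_k|\hat f(k)|^2$.

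Fix $\gamma\ge0$. For $\nu,\alpha\in(0,1)$ consider

$$
du+(u\cdot\nabla u+\nabla p)\,dt=\big(\nu\Delta u-\alpha(-\Delta)^{-2\gamma}u\big)\,dt+\sum_j g_j^\lambda\,dW_j,\qquad \nabla\cdot u=0. \tag{1}
$$

The $g_j^\lambda$ are smooth and divergence free, and the $W_j$ are independent Brownian motions. The vorticity $\omega=\operatorname{curl}u$ satisfies

$$
d\omega+u\cdot\nabla\omega\,dt=\big(\nu\Delta\omega-\alpha(-\Delta)^{-2\gamma}\omega\big)\,dt+\sum_j\operatorname{curl}g_j^\lambda\,dW_j. \tag{2}
$$

As in [1], we work with the usual pathwise unique solutions. For these, $\omega$ is adapted with paths in $C([0,\infty);L^2)\cap L^2_{\rm loc}([0,\infty);H^1)$; see [11, Ch. 2]. We consider statistically stationary solutions, so expectations do not depend on time.

Put $F_k=\frac12\sum_j|\hat g_j^\lambda(k)|^2$. The input rates of energy and enstrophy are

$$
\varepsilon=\sum_kF_k,\qquad \eta=\sum_k|k|^2F_k .
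$$

Throughout, we assume that they are finite and independent of $\lambda$, and that

$$
K:=\sup_\lambda\sum_k|k|^4F_k<\infty,\qquad \rho(\kappa):=\sup_\lambda\sum_{|k|\le\kappa}F_k\to0\quad\text{as }\kappa\to0 .
$$

Assumption 1 of [1] is the same with $|k|^6$ in place of $|k|^4$. It implies ours because $|k|^4\le1+|k|^6$.

For $\ell>0$, let $[\,\cdot\,]_\ell$ denote the average over $x$ in a period cell and over $n$ in the unit circle. Inside the bracket we write

$$
f=f(x),\qquad f'=f(x+\ell n),\qquad u_n=u\cdot n,\qquad u_n'=u'\cdot n .
$$

For $f\in\{u,\omega\}$ define

$$
s_f(\ell)=\big[\,|f'-f|^2(u'_n-u_n)\big]_\ell,\qquad s_\parallel(\ell)=\big[(u'_n-u_n)^3\big]_\ell .
$$

The third-order structure functions are $S_\omega=\mathbf E s_\omega$, $S_u=\mathbf E s_u$ and $S_\parallel=\mathbf E s_\parallel$. Finally, let

$$
a=\nu\,\mathbf E\|\omega\|^2,\qquad b=\alpha\,\mathbf E\|(-\Delta)^{-\gamma}\omega\|^2 .
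$$

Thus $a$ is the rate at which viscosity removes energy, and $b$ is the rate at which friction removes enstrophy.

### 1.2 Statements

The following is the dual cascade theorem of [1], in its precise form (Theorems 3.1 and 4.1 there).

**Theorem 1.** *Let $\lambda=\lambda(\alpha)\to\infty$ as $\alpha\to0$. Suppose that a family of stationary solutions of (1) satisfies weak anomalous dissipation:*

$$
\bar a(\nu):=\sup_{\alpha\in(0,1)}a\to0\quad(\nu\to0),\qquad \bar b(\alpha):=\sup_{\nu\in(0,1)}b\to0\quad(\alpha\to0).
$$

*Let $\ell_\nu\to0$ and $\ell_\alpha\to\infty$ be any scales with $\bar a(\nu)/\ell_\nu^2\to0$ and $\bar b(\alpha)\ell_\alpha^2\to0$. Then the direct cascade laws hold,*

$$
\lim_{\ell_I\to0}\ \limsup_{\nu,\alpha\to0}\ \sup_{\ell\in[\ell_\nu,\ell_I]}\ \max\left\{\Big|\frac{S_\omega(\ell)}{\ell}+2\eta\Big|,\ \Big|\frac{S_u(\ell)}{\ell^3}-\frac\eta4\Big|,\ \Big|\frac{S_\parallel(\ell)}{\ell^3}-\frac\eta8\Big|\right\}=0, \tag{3}
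$$

*and so do the inverse cascade laws,*

$$
\lim_{\ell_I\to\infty}\ \limsup_{\nu,\alpha\to0}\ \sup_{\ell\in[\ell_I,\ell_\alpha]}\ \max\left\{\Big|\frac{S_u(\ell)}{\ell}-2\varepsilon\Big|,\ \Big|\frac{S_\parallel(\ell)}{\ell}-\frac{3\varepsilon}2\Big|\right\}=0. \tag{4}
$$

Such scales exist. For example, take $\ell_\nu=(\bar a+\nu)^{1/4}$ and $\ell_\alpha=\min\{(\bar b+\alpha)^{-1/4},\lambda^{1/2}\}$. For small $\nu,\alpha$ these lie in $(0,1)$ and $(1,\lambda)$, as required in [1].

We deduce Theorem 1 from an estimate that involves no limit and no hypothesis on the dissipation.

**Theorem 2.** *Every stationary solution of (1) satisfies, for all $\ell>0$ and $\kappa>0$,*

$$
\big|S_\omega(\ell)+2\eta\ell\big|\le \tfrac14K\ell^3+4\sqrt{\eta a}+2b\ell, \tag{5}
$$

$$
\max\Big\{\big|S_u(\ell)-\tfrac14\eta\ell^3\big|,\ \big|S_\parallel(\ell)-\tfrac18\eta\ell^3\big|\Big\}\le\tfrac1{12}K\ell^5+4a\ell+\tfrac14b\ell^3, \tag{6}
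$$

$$
\max\Big\{\big|S_u(\ell)-2\varepsilon\ell\big|,\ \big|S_\parallel(\ell)-\tfrac32\varepsilon\ell\big|\Big\}\le2\rho(\kappa)\ell+\frac{4\varepsilon}{\kappa}+4a\ell+\tfrac14b\ell^3. \tag{7}
$$

### 1.3 Earlier work and what is new

The laws were predicted by Eyink [8], Bernard [3], Lindborg [12] and Yakhot [17]. They were proved under weak anomalous dissipation in [1], and that is the simplest earlier proof of the full theorem that I know.

Later work on related models follows the same route, through Kármán–Howarth–Monin (KHM) relations. Dudley [7] gives necessary and sufficient conditions for the equation without friction, using KHM relations and isotropic tensor identities. Cacchiò, Hannani and Staffilani [4] prove the three non-longitudinal laws on the $\beta$-plane, where the longitudinal KHM balance has a term they cannot control. Liu, Lu and Wang [13] prove mixed laws for the SQG equation.

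The contribution here is the proof. It removes four parts of the argument in [1].

1. **The KHM relations.** The proof in [1] starts from a vorticity relation and a tensor-valued velocity relation, whose proofs it refers to [2]. We use Lemma 3(i) and Itô's formula for a single Fourier mode.
2. **The longitudinal balance.** In [1], $S_\parallel$ has its own dynamical balance. Its viscous, friction and forcing terms are estimated again in each inertial range, with a fourth-order isotropic tensor needed at small scales. Here $S_\parallel$ is a weighted average of $S_u$ for every divergence-free field, by Lemma 3(ii). Both longitudinal laws follow by integrating powers of $\ell$.
3. **The cancellation of divergent terms.** For the cubic laws, [1] expands the forcing and friction correlations and cancels terms of size $\varepsilon/\ell^2$. These terms never appear here. One inequality, (13), controls the dissipation in all four velocity laws.
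4. **The two large-scale cancellation lemmas.** These use Bessel function identities and asymptotics. The elementary bound (11) replaces them.

Theorem 2 and the weaker forcing assumption are by-products. It is remarked in [1] that error estimates can also be extracted from that proof.

The ingredients have classical antecedents. Testing the equation against a local average is the method of Duchon and Robert [6], and Novack [15] uses averages over balls. For homogeneous isotropic fields, Lemma 3(ii) is a classical consequence of incompressibility [10, 12]. Angle averaging as a substitute for isotropy appears in [14, 9]; see also [5]. Spectral representations of the type (10) are used in the physics literature, notably by Xie and Bühler [16]. No result from these works is assumed below.

## 2. Two identities for divergence-free fields

Let $f_\ell(x)$ be the average of $f$ over the disc of radius $\ell$ centred at $x$. Since our fields are defined on $\mathbb R^2$, any radius is allowed. The divergence theorem gives

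$$
\frac1{2\pi}\int_{|n|=1}n_i\,f(x+\ell n)\,dn=\frac\ell2\,\partial_if_\ell(x). \tag{8}
$$

**Lemma 3.** *Let $u\in H^2$ be periodic and divergence free, and let $f\in\{u,\omega\}$. For every $\ell>0$,*

$$
\text{(i)}\quad s_f(\ell)=2\ell\,\langle u\cdot\nabla f,\ f-f_\ell\rangle,\qquad\qquad
\text{(ii)}\quad s_\parallel(\ell)=\frac3{\ell^3}\int_0^\ell r^2s_u(r)\,dr .
$$

*Proof.* All terms are continuous in $u\in H^2$, so we may take $u$ smooth. The map $(x,n)\mapsto(x+\ell n,-n)$ preserves the average. Hence a bracket is unchanged by the swap

$$
f\leftrightarrow f',\qquad u_n\leftrightarrow-u'_n .
$$

(i) Expanding and using the swap,

$$
s_f(\ell)=4\,[u_n\,f\cdot f']_\ell+2\,[\,|f|^2u'_n]_\ell-2\,[\,|f|^2u_n]_\ell .
$$

The second term vanishes because $u$ has zero flux through every circle. The third vanishes because its integrand is odd in $n$. So, by (8),

$$
s_f(\ell)=4\,[u_n\,f\cdot f']_\ell=2\ell\,\langle f,\,u\cdot\nabla f_\ell\rangle=-2\ell\,\langle u\cdot\nabla f,\,f_\ell\rangle .
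$$

Since $\langle u\cdot\nabla f,f\rangle=0$, this is (i).

(ii) In the same way,

$$
s_\parallel(\ell)=6\,[u_n^2u_n']_\ell-2\,[u_n^3]_\ell=6\,[u_n^2u'_n]_\ell .
$$

For fixed $x$, incompressibility gives

$$
\nabla_y\cdot\Big((u(x)\cdot y)^2\,u(x+y)\Big)=2\,(u(x)\cdot y)\ u(x)\cdot u(x+y).
$$

Integrate over $|y|\le\ell$, divide by $2\pi$ and average over $x$. The result is

$$
\ell^3\,[u_n^2u'_n]_\ell=2\int_0^\ell r^2\,[u_n\,u\cdot u']_r\,dr=\frac12\int_0^\ell r^2s_u(r)\,dr .
$$

Multiplying by $6/\ell^3$ gives (ii). ∎

## 3. The balance of one Fourier mode

We need the enstrophy balance and enough moments to take expectations in Lemma 3. Both are standard, and we include the proof for completeness.

**Lemma 4.** *Let $X=\|\omega\|^2$ and $Z=\nu\|\nabla\omega\|^2+\alpha\|(-\Delta)^{-\gamma}\omega\|^2$. For a stationary solution, $\mathbf EZ=\eta$ and $\mathbf E(XZ)<\infty$.*

*Proof.* Itô's formula for (2) gives $dX=2(\eta-Z)\,dt+dM$. Here $M$ is a local martingale whose quadratic variation grows at rate at most $8\eta X$.

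For $m\in\{0,1\}$ and $R>0$, let $\psi(s)=\int_0^st^me^{-t/R}\,dt$. On $s\ge0$, both $\psi(s)$ and $s\psi'(s)^2$ are bounded, and $\psi''\le m$. Itô's formula for $\psi(X)$ and stationarity therefore give

$$
\mathbf E\big(X^me^{-X/R}Z\big)\le(1+2m)\,\eta\,\mathbf EX^m .
$$

Let $R\to\infty$. The case $m=0$ gives $\mathbf EZ\le\eta$, so $\mathbf EX<\infty$ by Poincaré's inequality. The case $m=1$ then gives $\mathbf E(XZ)<\infty$. Since $\mathbf EX<\infty$, $M$ is a martingale, and taking expectations in the equation for $X$ gives $\mathbf EZ=\eta$. ∎

For $f\in\{u,\omega\}$, the Sobolev and Poincaré inequalities give

$$
\|u\|_{L^\infty}\|f\|\,\big(\|f\|+\|\nabla f\|\big)\le C_\lambda\|\omega\|\,\|\nabla\omega\|^2 .
$$

The right side has finite expectation by Lemma 4. Up to a constant, it dominates $|s_f|$, $|s_\parallel|$ and $\sum_k|\hat f(k)|\,|\widehat{u\cdot\nabla f}(k)|$. This justifies the expectations below and their interchange with sums and integrals.

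The rates at which viscosity and friction remove energy from mode $k$ are

$$
V_k=\nu|k|^2\,\mathbf E|\hat u(k)|^2,\qquad D_k=\alpha|k|^{-4\gamma}\,\mathbf E|\hat u(k)|^2 .
$$

For a divergence-free field $v$ we have $|\widehat{\operatorname{curl}v}(k)|=|k|\,|\hat v(k)|$. The definitions of $a,b$ and Lemma 4 thus read

$$
\sum_kV_k=a,\qquad\sum_k|k|^2D_k=b,\qquad\sum_k|k|^2(V_k+D_k)=\eta. \tag{9}
$$

Apply Itô's formula to $|\hat u(k)|^2$ and $|\hat\omega(k)|^2$, using (1) and (2). The pressure drops out because $k\cdot\hat u(k)=0$. The stochastic integrals are martingales because $\mathbf E\|\omega\|^2<\infty$. By stationarity,

$$
\mathbf E\operatorname{Re}\Big(\overline{\hat u(k)}\cdot\widehat{u\cdot\nabla u}(k)\Big)=F_k-V_k-D_k,\qquad
\mathbf E\operatorname{Re}\Big(\overline{\hat\omega(k)}\ \widehat{u\cdot\nabla\omega}(k)\Big)=|k|^2(F_k-V_k-D_k).
$$

Averaging over a disc is a Fourier multiplier: $\widehat{f_\ell}(k)=\phi(\ell k)\hat f(k)$, where

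$$
\phi(\xi)=\frac1\pi\int_{|y|\le1}\cos(\xi\cdot y)\,dy .
$$

Lemma 3(i) and Parseval's identity now give

$$
\begin{aligned}
S_u(\ell)&=2\ell\sum_k\big(1-\phi(\ell k)\big)\,(F_k-V_k-D_k),\\
S_\omega(\ell)&=2\ell\sum_k\big(1-\phi(\ell k)\big)\,|k|^2\,(F_k-V_k-D_k).
\end{aligned} \tag{10}
$$

## 4. Proof of the theorems

We use two facts about $\phi$:

$$
|\phi(\xi)|\le\min\Big\{1,\frac2{|\xi|}\Big\}, \tag{11}
$$

$$
0\le\frac{|\xi|^2}8-\big(1-\phi(\xi)\big)\le\frac{|\xi|^4}{24}. \tag{12}
$$

In (11), the bound $1$ is immediate. The bound $2/|\xi|$ follows from (8) with $f(x)=e^{i\xi\cdot x}$ and $\ell=1$. For (12), put $t=\xi\cdot y$ in $0\le t^2/2-(1-\cos t)\le t^4/24$ and average over the unit disc, on which $(\xi\cdot y)^2$ has mean $|\xi|^2/4$.

### Proof of Theorem 2

**The vorticity law.** By (10) and the last identity in (9),

$$
\frac{S_\omega(\ell)}{2\ell}+\eta=\sum_k\big(1-\phi(\ell k)\big)|k|^2F_k+\sum_k\phi(\ell k)|k|^2V_k+\sum_k\phi(\ell k)|k|^2D_k .
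$$

In absolute value, the first sum is at most $K\ell^2/8$ by (12), and the third is at most $b$. By (11), Cauchy–Schwarz and (9), the second is at most

$$
\frac2\ell\sum_k|k|V_k\le\frac2\ell\sqrt{\eta a}.
$$

This proves (5).

**The two laws for $S_u$.** Use $0\le1-\phi(\ell k)\le2$ on $V_k$, and $0\le1-\phi(\ell k)\le\ell^2|k|^2/8$ on $D_k$. Then (9) and (10) give

$$
\Big|S_u(\ell)-2\ell\sum_k\big(1-\phi(\ell k)\big)F_k\Big|\le4a\ell+\tfrac14b\ell^3. \tag{13}
$$

The remaining sum depends only on the forcing. By (12),

$$
\Big|\sum_k\big(1-\phi(\ell k)\big)F_k-\frac{\eta\ell^2}8\Big|\le\frac{K\ell^4}{24}.
$$

By (11), splitting the sum at $|k|=\kappa$,

$$
\Big|\sum_k\big(1-\phi(\ell k)\big)F_k-\varepsilon\Big|\le\sum_k|\phi(\ell k)|F_k\le\rho(\kappa)+\frac{2\varepsilon}{\kappa\ell}.
$$

Inserting these two bounds in (13) proves (6) and (7) for $S_u$, at every $\ell>0$.

**The two laws for $S_\parallel$.** By Lemma 3(ii), $S_\parallel$ is the image of $S_u$ under the linear map

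$$
S\mapsto\frac3{\ell^3}\int_0^\ell r^2S(r)\,dr .
$$

This map preserves inequalities and multiplies $\ell^q$ by $3/(q+3)$. It therefore sends $\frac14\eta\ell^3$ to $\frac18\eta\ell^3$, and $2\varepsilon\ell$ to $\frac32\varepsilon\ell$. For fixed $\kappa$, the right sides of (6) and (7) are nonnegative combinations of powers $\ell^q$ with $q\ge0$, so the map does not increase them. This proves (6) and (7) for $S_\parallel$. ∎

### Proof of Theorem 1

Divide (5) by $\ell$ and (6) by $\ell^3$. For $\ell\in[\ell_\nu,\ell_I]$, the maximum in (3) is at most

$$
\tfrac14K\ell_I^2+\Big(\frac{4\sqrt{\eta\bar a}}{\ell_\nu}+\frac{4\bar a}{\ell_\nu^2}+2\bar b\Big).
$$

The terms in parentheses tend to $0$ as $\nu,\alpha\to0$. The first term tends to $0$ as $\ell_I\to0$. This proves (3).

Divide (7) by $\ell$ and take $\kappa=\ell_I^{-1/2}$. For $\ell\in[\ell_I,\ell_\alpha]$, the maximum in (4) is at most

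$$
2\rho\big(\ell_I^{-1/2}\big)+4\varepsilon\,\ell_I^{-1/2}+\Big(4\bar a+\tfrac14\bar b\,\ell_\alpha^2\Big).
$$

The last two terms tend to $0$ as $\nu,\alpha\to0$. The first two tend to $0$ as $\ell_I\to\infty$. This proves (4). ∎

## References

[1] J. Bedrossian, M. Coti Zelati, S. Punshon-Smith, F. Weber, *Sufficient conditions for dual cascade flux laws in the stochastic 2d Navier–Stokes equations*, Arch. Ration. Mech. Anal. 237 (2020); arXiv:1905.03299.

[2] J. Bedrossian, M. Coti Zelati, S. Punshon-Smith, F. Weber, *A sufficient condition for the Kolmogorov 4/5 law for stationary martingale solutions to the 3D Navier–Stokes equations*, Comm. Math. Phys. 367 (2019); arXiv:1803.09695.

[3] D. Bernard, *Three-point velocity correlation functions in two-dimensional forced turbulence*, Phys. Rev. E 60 (1999), 6184.

[4] Y. Cacchiò, A. Hannani, G. Staffilani, *Two-dimensional β-plane turbulence: dual cascade and zonal jets*, arXiv:2608.22021 (2026).

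[5] T. D. Drivas, *Mathematical theorems on turbulence*, arXiv:2601.09619 (2026).

[6] J. Duchon, R. Robert, *Inertial energy dissipation for weak solutions of incompressible Euler and Navier–Stokes equations*, Nonlinearity 13 (2000).

[7] E. Dudley, *Necessary and sufficient conditions for Kolmogorov's flux laws on $\mathbb T^2$ and $\mathbb T^3$*, arXiv:2305.05717 (2023).

[8] G. L. Eyink, *Exact results on stationary turbulence in 2D: consequences of vorticity conservation*, Physica D 91 (1996).

[9] G. L. Eyink, *Local 4/5-law and energy dissipation anomaly in turbulence*, Nonlinearity 16 (2003).

[10] U. Frisch, *Turbulence: The Legacy of A. N. Kolmogorov*, Cambridge University Press, 1995.

[11] S. Kuksin, A. Shirikyan, *Mathematics of Two-Dimensional Turbulence*, Cambridge University Press, 2012.

[12] E. Lindborg, *Can the atmospheric kinetic energy spectrum be explained by two-dimensional turbulence?*, J. Fluid Mech. 388 (1999).

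[13] R. Liu, K. Lu, Z. Wang, *Mixed third-order flux laws for dual cascade in the stochastic SQG equation*, arXiv:2606.26788 (2026).

[14] Q. Nie, S. Tanveer, *A note on third-order structure functions in turbulence*, Proc. R. Soc. Lond. A 455 (1999).

[15] M. Novack, *Scaling laws and exact results in turbulence*, arXiv:2310.01375 (2023).

[16] J.-H. Xie, O. Bühler, *Exact third-order structure functions for two-dimensional turbulence*, J. Fluid Mech. 851 (2018).

[17] V. Yakhot, *Two-dimensional turbulence in the inverse cascade range*, Phys. Rev. E 60 (1999), 5544.
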